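# On the convergence of Student's $t$-statistic in total variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_n$ be Student's $t$-statistic for an i.i.d. sample from $F$, and suppose that $T_n$ converges in distribution to a limit which is not carried by $\{-1,1\}$. We prove that the convergence holds in total variation, provided that $F$ is not carried by a set of Hausdorff dimension at most $1/3$. Neither moments, symmetry nor an absolutely continuous component are assumed. Moreover, if the concentration function of $F$ is $O(h^\lambda)$ with $\lambda>1/3$, then $T_n$ has a density for all large $n$. The threshold $1/3$ is sharp in both statements.

## 1. Introduction

Throughout, $X,X_1,X_2,\dots$ are independent with common distribution $F$, and
$$S_n=\sum_{i=1}^nX_i,\qquad V_n^2=\sum_{i=1}^nX_i^2,\qquad \hat\sigma_n^2=\frac{V_n^2-S_n^2/n}{n-1},\qquad T_n=\frac{S_n}{\sqrt n\,\hat\sigma_n},$$
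with $T_n=0$ if $\hat\sigma_n=0$.

Convergence of $T_n$ in distribution is well understood. Following Logan, Mallows, Rice and Shepp [12], the normal case was settled by Giné, Götze and Mason [6] and the general case by Chistyakov and Götze [5]. Jonsson [10] determined when the moments converge as well, and related this to concentration functions of $F$.

Less is known about convergence in total variation. For standardized sums, Prokhorov [18] showed that it holds exactly when some $S_n$ has an absolutely continuous component. The refined approximations available for $T_n$ assume that $F$ itself has such a component, together with moment conditions [2, 8]. The total variation theorem of Beckedorf and Rohde [1], which includes an expansion, assumes symmetry, a bounded density and six moments.

This raises three questions. Are moments and symmetry needed at all? Can studentization create a density when no $S_n$ has one? If so, how irregular may $F$ be?

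## 2. Summary

Let $Q(h)=\sup_x\mathrm P(|X-x|\le h)$ be Lévy's concentration function. Our condition is the following.

**(C)** There are $\varepsilon_0>0$, $\lambda>1/3$ and a distribution $F_0$, with concentration function $O(h^\lambda)$ as $h\to0$, such that $F\ge\varepsilon_0F_0$ as measures.

Equivalently, $F$ is not carried by a Borel set of Hausdorff dimension at most $1/3$. One direction is the mass distribution principle. For the other, the set where $\limsup_{h\to0}h^{-\lambda}F([x-h,x+h])=\infty$ has dimension at most $\lambda$ [14, Theorem 6.9]. Its complement therefore has positive mass for some $\lambda>1/3$, and $F_0$ is obtained by restriction.

The main result is Theorem 6.1: **under (C), if $T_n\to T$ in distribution and $\mathrm P(|T|=1)<1$, then $T_n\to T$ in total variation.** Theorem 5.1 states that $T_n$ is absolutely continuous for large $n$ if $Q(h)=O(h^\lambda)$ with $\lambda>1/3$. Theorem 5.2 gives a bounded symmetric $F$ with $Q(h)=O(h^\lambda)$ for every $\lambda<1/3$, for which every $T_n$ is singular. Corollary 6.1 shows that, for continuous $F$, a finite moment $\mathrm E|T_m|^r$ with $r>m/3$ already implies (C).

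For example, let $F$ be the centred middle-third Cantor distribution. Every $S_n$ is singular, since it is of pure type and its characteristic function does not vanish at infinity. Nevertheless, $T_n$ has a density for large $n$, and these densities converge in $L^1$ to the normal density.

Two ingredients are used. A theorem of Orponen, Puliatti and Pyörälä [17], which rests on the Furstenberg set theorem of Ren and Wang [19], shows that $(S_n,V_n^2)$ acquires dimension greater than one when $\lambda>1/3$. The passage to $S_n^2/V_n^2$ is then a problem of the same kind as Falconer's distance problem. It must be solved uniformly in $n$, although in the normal case the rescaled law of $(S_n,V_n^2)$ collapses onto a line. Sections 3 and 4 prove an estimate for level sets of characteristic functions which provides this uniformity.

**Remark.** Falconer's conjecture was recently proved in [15]; see [4] for regularity of the distance measure and [21] for curved norms. Together with [17], that work may well offer another route to Theorem 5.1. We do not use it. Section 3 combines Mattila's duality [13], linearization over scales as in Keleti and Shmerkin [11], the removal of exceptional directions as in Guth, Iosevich, Ou and Wang [7], and repeated dualization in the manner of Huang [9]. Lemma 4.1 combines Bourgain's observation on large spectra with the iteration behind the asymmetric Balog–Szemerédi–Gowers theorem; see [20]. The example in Theorem 5.2 adapts [16, Example 1.8].

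We write $B(z,r)$ for open discs, $B_r=B(0,r)$, $|\cdot|$ for the Lebesgue measure of a set, $k\Gamma$ for the $k$-fold sumset, and $\Theta^{[d]}$ for the $d$-neighbourhood of $\Theta\subset\mathbb R$. Nonnegative functions are identified with the measures of which they are densities. The relation $\lesssim$ hides a constant factor, and $\asymp$ means $\lesssim$ in both directions.

## 3. Counting pairs on parabolas

Write a point of the open first quadrant as $w=p\,\omega(\theta)$, where
$$\omega(\theta)=(e^\theta,e^{2\theta}),\qquad p(w)=w_1^2/w_2,\qquad \theta(w)=\log(w_2/w_1).$$
Conditions on $p$ or $\theta$ are understood to include membership of this quadrant. Fourier transforms in the plane are taken as
$$\hat\sigma(\xi)=\int e^{i\langle w,\xi\rangle}\sigma(dw),\qquad \langle w,\xi\rangle=2w_1\xi_1-w_2\xi_2 .$$
The differential of $p$ at $w$ is then $\langle\cdot,\omega(-\theta(w))\rangle$. Its kernel is spanned by $\omega'(\theta(w))$.

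**Definition 3.1.** For a measure $\sigma\ge0$, a bounded set $\Theta\subset\mathbb R$ and $\tau,\rho>0$, let $\pi$ be the image under $p$ of the restriction of $\sigma$ to $\{\theta\in\Theta,\ \rho\le p\le2\rho\}$. Put
$$\mathcal E(\sigma,\Theta;\tau,\rho)=\frac1{\tau^2\rho}\int\pi([y,y+\tau])^2\,dy .$$

This quantity increases with $\sigma$ and $\Theta$, and its square root is subadditive in $\sigma$. Multiplying $\tau$ by $D\ge1$ changes it by a factor $O(D)$ at most. Comparison with the Fejér kernel gives, for every finite measure $\pi\ge0$ on the line,
$$\frac1{\tau^2}\int\pi([y,y+\tau])^2dy\asymp\frac1\tau(\pi\times\pi)\{|y-y'|\le\tau\}\asymp\int_{|t|\le1/\tau}|\hat\pi(t)|^2dt. \tag{3.1}$$

**Definition 3.2.** A *$K$-approximate group* is a bounded, open, symmetric set $\Gamma\supset B_1$ such that $2\Gamma$ is covered by $K$ translates of $\Gamma$. Put $N_\Gamma(r)=\sup_z|\Gamma\cap B(z,r)|$.

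**Proposition 3.1.** *Let $0<\eta\le1$ and $\vartheta=1/2-\eta^2/160$. There is $0<\delta_0\le\eta^2/40$ such that the following holds for large $R$. Let $\Gamma\subset B_{R^2}$ be an $R^{\delta_0}$-approximate group with $N_\Gamma(r)\le R^{\delta_0}r^{1-\eta}$ for $1\le r\le R$. Then there is a symmetric set $\Theta\subset[-1,1]$ with $|[-1,1]\setminus\Theta|\le R^{-2\delta_0}$ such that*
$$\mathcal E\big(1_{z+\Gamma},\Theta^{[3R^{-\vartheta}]};1,\rho\big)\le R^{-\eta^2/10}$$
*for all $z\in\mathbb R^2$ and $R^{1-\delta_0}\le\rho\le R^{1+\delta_0}$.*

The proof takes five lemmas. The first is a form of stationary phase.

**Lemma 3.1.** *Let $\varphi\in C_c^\infty(0,\infty)$ and $t\ge1$. Let $\chi$ be supported in a fixed bounded interval, with $\chi^{(j)}=O(t^{j/2})$ for each $j\ge0$. For every finite measure $\sigma$, every $0<\varepsilon<1/2$ and every $A>0$,*
$$\Big|\int e^{itp}\varphi(p)\chi(\theta)\,d\sigma\Big|\lesssim t^{-1/2+\varepsilon}\int_\Omega|\hat\sigma|+t^{-A}\|\sigma\|,$$
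*where $\Omega=\{\xi:|p(\xi)-t|\le t^\varepsilon,\ -\theta(\xi)\in(\operatorname{supp}\chi)^{[t^{-1/2+\varepsilon}]}\}$.*

The remaining lemmas concern a sequence $R=R_j\to\infty$ and $R^{o(1)}$-approximate groups $\Gamma=\Gamma_j\subset B_{R^2}$. Sets, measures and scales may depend on $j$. All limits, including $o(1)$, are taken along a fixed nonprincipal ultrafilter, and we write $[\![x]\!]=\lim\log x_j/\log R_j$. Fix $0<\gamma\le1/20$ and put $\vartheta=1/2-\gamma$. Define
$$h(x)=[\![N_\Gamma(R^x)]\!]-x\quad(0\le x\le1),\qquad \bar h(a,b)=\max_{[a,b]}h .$$
Since $N_\Gamma(r)\le N_\Gamma(Dr)\lesssim D^2N_\Gamma(r)$, the function $h$ is $1$-Lipschitz. Also $h(0)=0$.

Call a uniformly bounded sequence of sets $\Theta$ *$\ell$-good* if the following holds whenever $0\le a\le b\le1$ and $b-a\le\ell$:

> Every $R^a\times R^b$ rectangle whose long side is parallel to $\omega(\pm\theta)$ or $\omega'(\pm\theta)$, with $\theta\in\Theta$, meets $\Gamma$ in measure at most $R^{a+\bar h(a,b)+o(1)}$.

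The same bound then holds for $k\Gamma$, for each fixed $k$. If $\Theta$ is $\ell$-good with $\ell>0$, then so are $-\Theta$ and $\Theta^{[d]}$ for $[\![d]\!]\le-\ell$. This is because the rotated rectangles are covered by $R^{o(1)}$ unrotated ones.

For real $u\le v$, put
$$e(\sigma;u,v)=\sup[\![\mathcal E(\sigma,\Theta;\tau,\rho)]\!],\qquad m(\sigma,v)=[\![\sup_z\sigma(B(z,R^v))]\!]-v .$$
The first supremum is over all $\vartheta(v-u)$-good $\Theta$ and all $\tau,\rho$ with $[\![\tau]\!]=u$ and $[\![\rho]\!]=v$. Counting all pairs gives
$$e(\sigma;u,v)\le2m(\sigma,v)+v-u. \tag{3.2}$$

**Lemma 3.2.** *If $[\![\|\sigma\|]\!]<\infty$, then*
$$e(\sigma;u,v)\le\max\Big\{2m(\sigma,v),\ \sup_{u\le a\le v}e(|\hat\sigma|;-v,-a)\Big\}.$$

**Lemma 3.3.** *Let $u<v$ and $0\le x-u\le\vartheta(v-u)$. Let $\mu\ge0$ be supported in the disc of radius $2R^x$ about $0$, with mass at most $R^{o(1)}$. Suppose that, for every $(x-u)$-good $\Theta$, the strips*
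$$\{z:|\langle z,\omega(-\theta)\rangle-c|\le R^u\},\qquad\theta\in\Theta,\ c\in\mathbb R,$$
*have $\mu$-measure at most $R^{u-x+d+o(1)}$. Then $e(\sigma*\mu;u,v)\le e(\sigma;x,v)+d$.*

For $0\le u\le v\le1$, define
$$E(u,v)=\max\{2h(v),\ \sup_ze(1_{z+\Gamma};u,v)\},$$
where $z$ runs over all sequences in $\mathbb R^2$. By covering and subadditivity,
$$\sigma\le R^{o(1)}1_{z+k\Gamma}\quad\Longrightarrow\quad e(\sigma;u,v)\le E(u,v),\qquad m(\sigma,v)\le h(v). \tag{3.3}$$

**Lemma 3.4.** *Let $0\le u<v\le1$.*

(i) *If $0\le x-u\le\vartheta(v-u)$, then $E(u,v)\le E(x,v)+\bar h(u,x)-h(x)$.*

(ii) *If $u\le a_0<v$ and $0\le v-y\le\vartheta(v-a_0)$, then*
$$E(u,v)\le\max\Big\{\sup_{a_0\le a\le b\le v}E(a,b),\ \ \sup_{u\le a\le b\le y}E(a,b)+\bar h(y,v)-h(y)\Big\}.$$

**Lemma 3.5.** *For $0\le u\le v\le1$, we have $E(u,v)\le2\bar h(u,v)+20\gamma(v-u)$.*

**Proof of Lemma 3.1.** We may assume that $t$ is large. The integral is a constant multiple of $\int J\hat\sigma$, where
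$$J(\xi)=\iint\varphi(r)\chi(\theta)\,re^{3\theta}e^{ir(t-G(\theta))}\,dr\,d\theta,\qquad G(\theta)=\langle\omega(\theta),\xi\rangle .$$
Put $M=t+|\xi|$, and split $\chi$ smoothly into pieces supported on intervals of length $M^{-1/2}$. All derivatives of $G$ are $O(M)$.

Consider the piece centred at $\theta_0$. If $|G'(\theta_0)|\ge M^{1/2+\varepsilon/4}$, then integration by parts in $\theta$ shows that its contribution is smaller than any power of $1/M$. Otherwise $G$ varies by $O(M^{\varepsilon/4})$ on the piece. Integration by parts in $r$ then gives the same conclusion, unless $|t-G(\theta_0)|\le M^{\varepsilon/2}$.

For a remaining piece, evaluate $G$ and $G'$ at $\theta_0$. Then $\xi_1e^{\theta_0}=G-G'/2$ and $\xi_2e^{2\theta_0}=G-G'$. Hence $M\asymp t$, the point $\xi$ lies in the quadrant, and
$$p(\xi)=G+\frac{G'^2}{4(G-G')}=t+O(t^{\varepsilon/2}),\qquad\theta(\xi)=-\theta_0+O(t^{-1/2+\varepsilon/4}).$$
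So pieces remain only if $\xi\in\Omega$. There are then $O(t^{\varepsilon/4})$ of them, each contributing $O(t^{-1/2})$. ∎

**Proof of Lemma 3.2.** By (3.2), we may assume that $\ell=v-u>0$. It suffices to prove
$$e(\sigma;u,v)\le\max\Big\{e(\sigma;u+\gamma\ell,v),\ \sup_{u\le a\le u+\gamma\ell}e(|\hat\sigma|;-v,-a)\Big\}. \tag{3.4}$$
Indeed, iteration makes the interval in the first term arbitrarily short, and (3.2) applies.

Let $\Theta,\tau,\rho$ be admissible for $e(\sigma;u,v)$. Choose $0\le\chi\le1$ equal to $1$ on $\Theta$, supported in $\Theta^{[R^{-\vartheta\ell}]}$, with $\chi^{(k)}=O(R^{k\vartheta\ell})$. Choose a smooth $0\le\varphi\le1$ equal to $1$ on $[1,2]$ and supported in $[1/2,4]$. Let $\pi$ be the image of $\varphi(p/\rho)\chi(\theta)\sigma$ under $p$. By (3.1),
$$\mathcal E(\sigma,\Theta;\tau,\rho)\lesssim\rho^{-1}\int_{|t|\le1/\tau}|\hat\pi|^2 .$$
By (3.1) again, the range $|t|\le R^{-u-\gamma\ell}$ contributes an exponent at most $e(\sigma;u+\gamma\ell,v)$.

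The rest consists of $O(\log R)$ ranges $L\le|t|\le2L$. Take the one contributing most, and put $a=-[\![L]\!]\in[u,u+\gamma\ell]$. Then $[\![\rho L]\!]\ge(1-\gamma)\ell>2\vartheta\ell$. Thus Lemma 3.1 applies after dilation by $\rho$, with $\rho t$ in place of $t$. With $\Theta'=-\Theta^{[2R^{-\vartheta\ell}]}$, it gives, for small $\varepsilon>0$ and $L\le t\le 2L$,
$$|\hat\pi(t)|\lesssim R^{\varepsilon}(\rho L)^{-1/2}\rho^2\int_{|p-t|\le R^\varepsilon/\rho,\ \theta\in\Theta'}|\hat\sigma|+R^{-A}.$$
Squaring and integrating, we obtain
$$\rho^{-1}\int_L^{2L}|\hat\pi|^2\lesssim R^{4\varepsilon}\max_{L'\asymp L}\mathcal E(|\hat\sigma|,\Theta';1/\rho,L')+R^{-A}.$$
The set $\Theta'$ is $\vartheta(v-a)$-good, $\varepsilon$ is arbitrarily small and $A$ is arbitrarily large. This proves (3.4). ∎

**Proof of Lemma 3.3.** Let $\Theta,\tau,\rho$ be admissible for $e(\sigma*\mu;u,v)$. We use the pair count in (3.1). Suppose that the pair $(w+z,w'+z')$ is counted, with $z,z'\in\operatorname{supp}\mu$.

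Then $w$ and $w'$ satisfy $\rho/2\le p\le4\rho$ and $|p(w)-p(w')|\le R^{x+o(1)}$. Their directions lie in $\Theta'=\Theta^{[CR^x/\rho]}$. This set is $\vartheta(v-u)$-good, because $v-x\ge\vartheta(v-u)$. Since $2x-v\le u$, Taylor's formula gives
$$p(w+z)=p(w)+\langle z,\omega(-\theta(w))\rangle+O(R^{u+o(1)}).$$
For fixed $w,w',z'$, the point $z$ is therefore confined to $R^{o(1)}$ of the strips in the hypothesis.

The pairs $(w,w')$ have measure at most $R^{x+v+e(\sigma;x,v)+o(1)}$. Multiplying by $R^{u-x+d+o(1)}$ and dividing by $\tau\rho$ proves the lemma. ∎

**Proof of Lemma 3.4.** Put $D_x=2\Gamma\cap B_{2R^x}$. Subtracting from $\Gamma\cap B(z,R^x)$ one of its points gives a subset of $D_x$. Together with the covering property, this shows that $[\![|D_x|]\!]=x+h(x)$.

(i) With $\mu=1_{D_x}/|D_x|$, we have $1_{z+\Gamma}\le1_{z+3\Gamma}*\mu$. A strip as in Lemma 3.3 meets $D_x$ within $O(1)$ rectangles of size $R^u\times R^x$ parallel to $\omega'(\theta)$. Its $\mu$-measure is thus at most $R^{u+\bar h(u,x)-x-h(x)+o(1)}$. Now apply Lemma 3.3 and (3.3).

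(ii) We majorize $1_\Gamma$ by a function whose transform is a convolution. Fix an even Schwartz function $k\ge1_{B_2}$ with $\hat k\ge0$ supported in $B_1$. Put
$$\Phi=\frac{1_{4\Gamma}*1_{4\Gamma}}{|\Gamma|},\qquad\Psi=\frac{\Phi*k(\cdot/R^y)}{|D_y|},\qquad\sigma=\Phi\Psi .$$
Then $1_{3\Gamma}\le\Phi\le R^{o(1)}1_{8\Gamma}$. It follows that $\Psi\ge1$ on $\Gamma$ and that $\Psi\le R^{o(1)}$ everywhere. Hence $1_\Gamma\le\sigma\le R^{o(1)}1_{8\Gamma}$.

Moreover, $\hat\Phi\ge0$ and $\hat\sigma=\hat\Phi*\mu$. Here $\mu\ge0$ is supported in $B_{R^{-y}}$, satisfies $\hat\mu=\Psi$, and has mass $\Psi(0)\le R^{o(1)}$. Testing against $k((\cdot-z)/r)$ gives $\hat\sigma(B(z,r))\lesssim r^2\sigma(B_{1/r})$, and likewise for $\Phi$. Consequently,
$$m(\hat\sigma,-a)\le h(a),\qquad m(\hat\Phi,-a)\le h(a)\qquad(0\le a\le1). \tag{3.5}$$

Let $\theta$ belong to a $(v-y)$-good set. By Esseen's concentration inequality,
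$$\mu\{|\langle\cdot,\omega(-\theta)\rangle-c|\le R^{-v}\}\lesssim R^{-v}\int_{|t|\le R^v}\Psi(t\omega(-\theta))\,dt .$$
Tile the plane by $R^y\times R^v$ rectangles parallel to $\omega(-\theta)$. Each has $\Phi$-measure at most $R^{y+\bar h(y,v)+o(1)}$. By the rapid decay of $k$, the right-hand side is at most
$$R^{-v}\,|D_y|^{-1}R^y\,R^{y+\bar h(y,v)+o(1)}=R^{y-v+d+o(1)},\qquad d=\bar h(y,v)-h(y). \tag{3.6}$$

Translation does not change $|\hat\sigma|$, so Lemma 3.2 yields
$$E(u,v)\le\max\Big\{2h(v),\sup_{u\le a\le v}e(\hat\sigma;-v,-a)\Big\}.$$
If $a\ge a_0$, apply Lemma 3.2 to $\hat\sigma$. By (3.3) and (3.5), this gives $e(\hat\sigma;-v,-a)\le\sup_{a\le b\le v}E(a,b)$.

If $a<a_0$, then $v-y\le\vartheta(v-a)$. Use Lemma 3.3 with (3.6), and then Lemma 3.2 for $\hat\Phi$, to get
$$e(\hat\sigma;-v,-a)\le e(\hat\Phi;-y,-a)+d\le\sup_{a\le b\le y}E(a,b)+d .$$
Since $2h(v)\le E(v,v)$, statement (ii) follows. ∎

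**Proof of Lemma 3.5.** Let $\beta\ge0$ be the least constant such that
$$E(u,v)\le2\bar h(u,v)+\beta(v-u)\qquad\text{for all }u\le v. \tag{3.7}$$
By (3.2), $\beta\le1$. We improve (3.7) on an arbitrary interval. All the inequalities involved are preserved when an interval is mapped affinely onto $[0,1]$ and $E$ and $h$ are divided by its length. We may thus take the interval to be $[0,1]$.

Put $H=\bar h(0,1)$ and $M=\bar h(\gamma,1-\gamma)=h(x_*)$, where $x_*\in[\gamma,1-\gamma]$. Then $0\le H-M\le\gamma$. We first claim that
$$h\le M\text{ on }[a,b]\cap[\gamma,1]\quad\Longrightarrow\quad E(a,b)\le H+M+\max\{\beta(b-a),5\gamma\}. \tag{3.8}$$
This follows from (3.7) if $b-a<4\gamma$, or if $h\le M$ on all of $[a,b]$. Otherwise, let $x$ be the last point of $[a,\gamma]$ with $h(x)\ge M$. Then $h(x)=M$, $h\le M$ on $[x,b]$, and $x-a\le\vartheta(b-a)$. Lemma 3.4(i) and (3.7) give $E(a,b)\le2M+\beta(b-x)+H-M$, which proves (3.8).

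*Case 1: $|x_*-1/2|\le3\gamma$.* Here $h(\vartheta)\ge H-5\gamma$. Lemma 3.4(i) with $x=\vartheta$ gives
$$E(0,1)\le2H+\beta(1/2+\gamma)+5\gamma .$$

*Case 2: $x_*>1/2+3\gamma$.* Use Lemma 3.4(ii) with $a_0=\gamma$ and $y=x_*$. The first supremum is at most $2H+\beta(1-\gamma)$. The intervals in the second have length at most $1-\gamma$ and satisfy the hypothesis of (3.8). Also $\bar h(y,1)-h(y)\le H-M$. Hence
$$E(0,1)\le2H+\max\{\beta(1-\gamma),5\gamma\}. \tag{3.9}$$

*Case 3: $x_*<1/2-3\gamma$.* Let $y$ be the first point of $[1-\gamma,1]$ with $h(y)=M$, or let $y=1$ if there is none. Then $h\le M$ on $[\gamma,y]$, and $\bar h(y,1)-h(y)\le H-M$. Use Lemma 3.4(ii) with $a_0=\gamma$ again.

Intervals $[a,b]\subset[0,y]$ of length at most $1-\gamma$ are handled by (3.8). A longer one contains $x_*$ and satisfies $x_*-a\le\vartheta(b-a)$. For such an interval, Lemma 3.4(i) with $x=x_*$ gives $E(a,b)\le H+M+\beta(1-\gamma)$. Thus (3.9) holds in this case too.

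The minimality of $\beta$ now gives
$$\beta\le\max\{\beta(1-\gamma),\ \beta(1/2+\gamma)+5\gamma\},$$
whence $\beta\le20\gamma$. ∎

**Proof of Proposition 3.1.** Suppose that the statement fails for $\delta_0=1/j$, for all large $j$. Take counterexamples $\Gamma_j$, with $R_j$ so large that $R_j^{1/j}\ge(\log R_j)^4$. The lemmas apply with $\gamma=\eta^2/160$, and $h(x)\le-\eta x$.

Let $1\le\tau\le\rho\le2R$ be powers of two. Consider the $2\tau\times2\rho$ rectangle centred at $0$ and parallel to one of the four directions $\omega(\pm\theta)$, $\omega'(\pm\theta)$. It contains a given point $\zeta$ only for a set of $\theta\in[-1,1]$ of measure $O(\tau/|\zeta|)$. The measure of its intersection with $2\Gamma$ therefore has $\theta$-integral
$$\lesssim R^{1/j}(\log R)\,\tau\max_{\tau\le r\le\rho}N_\Gamma(r)/r .$$

Remove every $\theta$ for which one of these intersections has measure exceeding $R^{4/j}\tau\max_{\tau\le r\le\rho} N_\Gamma(r)/r$. By Markov's inequality, the removed set has measure at most $R^{-2/j}$ for large $j$. The remaining symmetric set $\Theta$ is $1$-good, because the intersection of $\Gamma$ with any $\tau\times\rho$ rectangle can be translated into the intersection of $2\Gamma$ with the parallel centred one. Hence $\Theta^{[3R^{-\vartheta}]}$ is $\vartheta$-good. As the $\Gamma_j$ are counterexamples, $E(0,1)\ge-\eta^2/10$.

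On the other hand, let $x$ maximize $h$ on $[\eta/4,1]$. Then $-\eta x\ge h(x)\ge-\eta/4$, so $x\le1/4$. Lemmas 3.4(i) and 3.5 give
$$E(0,1)\le2h(x)+20\gamma-h(x)\le-\eta^2/4+\eta^2/8=-\eta^2/8,$$
a contradiction. ∎

## 4. Level sets of characteristic functions

Fix $0<\eta\le1$. We consider characteristic functions $\psi\ge0$ on $\mathbb R^2$ with the following property: for all $z$ and all $r\ge1$,
$$\{\psi\ge R^{-\delta}\}\cap B(z,r)\ \text{ is covered by }R^{5\delta}r^{1-\eta}\text{ unit discs.} \tag{4.1}$$
For $0<\delta'<\delta$, put $\Lambda=(\{\psi\ge R^{-\delta'}\}\cap B_{R^{1+\delta}})+B_1$.

**Lemma 4.1.** *There is an absolute constant $C\ge1$ with the following property. For each $0<\delta<1$ there is $\delta'$ such that, for large $R$, (4.1) implies that $\Lambda$ is covered by $R^{C\delta}$ sets. Each of them is a translate of an $R^{C\delta}$-approximate group $\Gamma\subset B_{R^2}$ with $N_\Gamma(r)\le R^{C\delta}r^{1-\eta}$ for $r\ge1$.*

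**Theorem 4.1.** *There are $\delta_0>0$, $0<\delta'<\delta\le\eta/20$ and $1/4<\vartheta<1/2$, depending only on $\eta$, such that the following holds for large $R$. If $\psi$ satisfies (4.1), then there is a symmetric set $\Theta\subset[-1,1]$ with $|[-1,1]\setminus\Theta|\le R^{-\delta_0}$ and*
$$\mathcal E\big(1_\Lambda,\Theta^{[3R^{-\vartheta}]};1,\rho\big)\le R^{-\eta^2/20}\qquad\text{for }R^{1-\delta}\le\rho\le R^{1+\delta}.$$

We use three standard facts about finite subsets of $\mathbb Z^2$; see [20].

- *Balog–Szemerédi–Gowers.* A set $Y$ with at least $(\#Y)^3/K$ additive quadruples, where $K\ge2$, contains a set $H$ with $\#H\ge K^{-C}\#Y$ and $\#(H-H)\le K^C\#H$.
- *Plünnecke–Ruzsa.* $\#(kH-lH)\le(\#(H-H)/\#H)^{k+l}\#H$.
- *Ruzsa covering.* The set $2H-2H$ is covered by $\#(3H-2H)/\#H$ translates of $H-H$.

**Proof of Lemma 4.1.** Put $J=\lceil5/\delta\rceil$, $\delta'=2^{-J-2}\delta$, $\kappa_0=R^{-\delta'}$ and $\kappa_{i+1}=\kappa_i^2/2$. Let $\Lambda_i$ consist of the points of $\mathbb Z^2\cap B_{2^{i+1}R^{1+\delta}}$ within distance $2^i$ of $\{\psi\ge\kappa_i\}$. Then $\Lambda\subset\Lambda_0+B_2$.

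Suppose that $\psi(\xi_l)\ge\kappa$ for $1\le l\le M$. The Cauchy–Schwarz inequality, applied under the law with characteristic function $\psi$, gives $M^{-2}\sum_{l,l'}\psi(\xi_l-\xi_{l'})\ge\kappa^2$. Hence, for every nonempty $Y_i\subset\Lambda_i$, a proportion at least $\kappa_{i+1}$ of the pairs in $Y_i^2$ have their difference in $\Lambda_{i+1}$.

By dyadic pigeonholing, there is $Y_{i+1}\subset\Lambda_{i+1}$ with two properties:

- its elements have the same number of representations as differences from $Y_i$, up to a factor $2$;
- they account for a proportion $q_i\gtrsim\kappa_{i+1}/\log R$ of all pairs.

Start this construction from any nonempty $Y_0\subset\Lambda_0$. By the choice of $\delta'$, we have $\prod_{i<J}(q_i/2)\ge R^{-\delta}$ for large $R$.

Since $\#Y_J<R^5$, some $i<J$ has $\#Y_{i+1}\le R^\delta\#Y_i$. By Cauchy–Schwarz, $Y_i$ then has at least $R^{-3\delta}(\#Y_i)^3$ additive quadruples. So it contains a set $H$ with $\#H\ge R^{-C\delta}\#Y_i$ and $\#(H-H)\le R^{C\delta}\#H$.

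If a translate of $H$ contains a proportion $s$ of $Y_{l+1}$, then it contains the differences of a proportion at least $sq_l/2$ of the pairs in $Y_l^2$. Fixing the second member of the pair, we find a translate of $H$ containing a proportion at least $sq_l/2$ of $Y_l$. Descending to $l=0$, we see that some translate of $H$ contains a proportion $R^{-C\delta}$ of $Y_0$. Apply this repeatedly to the uncovered part of $\Lambda_0$. It is exhausted after $O(R^{C\delta}\log R)$ steps.

For each set $H$ so obtained, put $\Gamma=H-H+B_2$. A translate of $\Gamma$ contains $H+B_2$. By the last two facts above, $\Gamma$ is an $R^{C\delta}$-approximate group, after enlarging $C$.

It remains to bound $N_\Gamma$. Let $D=(H-H)\cap B(z,r+2)$, and let $H'$ be a maximal $(2r+4)$-separated subset of $H$. The sets $x+D$, for $x\in H'$, are disjoint subsets of $2H-H$. Therefore
$$\#D\le\frac{\#(2H-H)}{\#H'}\le R^{C\delta}\sup_{z'}\#\big(H\cap B(z',2r+4)\big).$$
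As $H$ lies within distance $2^J$ of $\{\psi\ge R^{-\delta}\}$, condition (4.1) gives the required bound. ∎

**Proof of Theorem 4.1.** Take $\delta_0$ and $\vartheta$ from Proposition 3.1. Put $\delta=\delta_0/C$ and apply Lemma 4.1. Let $\Theta$ be the intersection of the at most $R^{\delta_0}$ sets which the proposition supplies. Its complement has measure at most $R^{-\delta_0}$. Subadditivity of $\mathcal E^{1/2}$ gives the bound $R^{2\delta_0-\eta^2/10}\le R^{-\eta^2/20}$. ∎

## 5. Regularity and concentration functions

**Theorem 5.1.** *For each $\lambda>1/3$ there is $n_0(\lambda)$ such that $T_n$ is absolutely continuous whenever $n\ge n_0(\lambda)$ and $Q(h)=O(h^\lambda)$.*

**Theorem 5.2.** *There is a bounded symmetric distribution with $Q(h)=O(h^\lambda)$ for every $\lambda<1/3$ such that $T_n$ is singular for every $n\ge2$. In particular, $T_n$ converges in distribution to the standard normal law, but not in total variation.*

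The first lemma below serves both for fixed $n$ and for $n\to\infty$. Fix a smooth even function $g$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $P_L$ be the Fourier multiplier on the line with symbol $g(t/L)-g(2t/L)$.

**Lemma 5.1.** *Let $\eta,\delta,\delta'$ be as in Theorem 4.1. Let $\nu\ge0$ be a measure on $\mathbb R^2$ of mass at most one. Let $b\ge1$, $R_0\ge2$ and $K\ge1$ satisfy $b\le R_0^K$, and put $A=2K+10$. Assume the following.*

(a) *$|\hat\nu(b\zeta)|\le\psi(\zeta)^{A/\delta'}$, where $\psi\ge0$ is a characteristic function satisfying (4.1) for all $R\ge R_0$.*

(b) *$|\hat\nu|\le\exp(-\Delta^2)$, where $\Delta\ge0$ is even and subadditive and, for some $\kappa,C_0>0$,*
$$\Delta(\xi)\ge C_0^{-1}|\xi_1|^\kappa-C_0\qquad\text{when }|\xi_1|\le bR_0,\ |\xi_2|\le21|\xi_1| .$$

*Let $\varphi_1,\varphi_2\ge0$ be smooth, with compact supports in $(0,\infty)$ and $[-1,1]$, respectively. Let $\pi$ be the image of $\varphi_1(p)\varphi_2(\theta)\nu$ under $p$. Then*
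$$\|P_L\pi\|_1\le CL^{-\varepsilon_1}\qquad(L\ge1),$$
*where $C$ and $\varepsilon_1>0$ depend only on $\eta,K,\kappa,C_0,\varphi_1,\varphi_2$. In particular, $\pi$ is absolutely continuous.*

The second lemma rests on the following result [17, Theorem 1.1]. If $0\le\lambda\le1$ and $0\le s<\min\{3\lambda,1+\lambda\}$, then there is $q=q(\lambda,s)$ such that every measure $\sigma$ on $\{(x,x^2):|x|\le1\}$ with $\sigma(B(z,r))\le r^\lambda$ for all $z$ and $r$ satisfies
$$\int_{B_r}|\hat\sigma|^q\lesssim r^{2-s}\qquad(r\ge1). \tag{5.1}$$

**Lemma 5.2.** *Let $F_0$ have bounded support and concentration function $O(h^\lambda)$, where $\lambda>1/3$. Put $f_0(a,c)=\int e^{i(ax+cx^2)}\,dF_0(x)$. There are $\eta\in(0,1]$ and $j\in\mathbb N$, depending only on $\lambda$, such that*
$$\{|f_0|^{2j}\ge R^{-\delta}\}\cap B(z,r)$$
*is covered by $O(R^{3\delta}r^{1-\eta})$ unit discs, uniformly in $z$, $r\ge1$ and $R^\delta\ge1$.*

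**Proof of Lemma 5.1.** Let $\varepsilon>0$ be small. The parameter $R$ below is always at least $R_0$. We may assume that $R$ is large, since bounded $R$ forces bounded $b$ and bounded frequencies.

*Step 1: localization.* For $|\zeta|<R^{1+\delta}$, assumption (a) gives $|\hat\nu(b\zeta)|\le R^{-A}$ unless $\psi(\zeta)\ge R^{-\delta'}$. Call a unit grid square *heavy* if it contains such an exceptional $\zeta$.

Let $U$ be a unit square. Suppose that $\xi,\xi'\in bU$ both satisfy $|\hat\nu|\ge R^{-A}$, and that
$$|\xi_2-\xi_2'|\le20|\xi_1-\xi_1'|+R^\varepsilon. \tag{5.2}$$
Then $|\xi-\xi'|\lesssim R^\varepsilon$. This is clear if $|\xi_1-\xi_1'|\le R^\varepsilon$. Otherwise the lower bound in (b) applies to $\xi-\xi'$, while subadditivity gives $\Delta(\xi-\xi')\le2(A\log R)^{1/2}$.

*Step 2: small sets of directions have small mass.* We claim that, for Borel sets $Z\subset[-1,1]$,
$$\nu\{\theta\in Z,\ p\in\operatorname{supp}\varphi_1\}\lesssim|Z|^{\eta/5}. \tag{5.3}$$
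By outer regularity, it suffices to treat open sets $Z\subset(-1,1)$ and single points, and the latter follow from the same argument on a slightly larger interval. Put $Z'=\{e^{-\theta}:\theta\in Z\}$. If $\nu$ has a smooth density, then the substitution $w_1=sw_2$ and Fourier inversion give
$$\nu\{w_1/w_2\in Z',\ 0<w_2<C\}\lesssim\int_{Z'}\!\int\nu(sw_2,w_2)\,dw_2\,ds\lesssim\int_{Z'}\!\int|\hat\nu(t/2,st)|\,dt\,ds .$$
The resulting inequality extends to general $\nu$ by convolution with a narrow Gaussian.

By (b), the range $|t|\le bR_0$ contributes $O(|Z|)$. Consider the range $bR\le|t|\le2bR$. Any two points of the line $\{(t/2,st)\}$ satisfy (5.2). By Step 1, each heavy square met by the rescaled line contributes $O(R^\varepsilon)$ to the $t$-integral. Everything else contributes $O(bR^{1-A})$.

Each line meets $O(R)$ squares. There are $O(R^{1-\eta+5\delta})$ heavy squares in the relevant annulus, and each is met only for $s$ in a set of measure $O(1/R)$. Taking $\varepsilon\le\eta/4$, we see that this range contributes
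$$\lesssim\min\{R^2|Z|,R^{-\eta/2}\}+|Z|/R .$$
Summation over dyadic $R$ proves (5.3).

*Step 3: low frequencies.* For a measure $\pi'$ of bounded mass, supported in a fixed compact set, Cauchy–Schwarz and the decay of the kernel of $P_L$ give
$$\|P_L\pi'\|_1\lesssim\Big(\int_{L/2}^{2L}|\hat\pi'|^2\Big)^{1/2}+L^{-1}. \tag{5.4}$$
Suppose that $L\le bR_0/40$. Apply Lemma 3.1 with $\chi=\varphi_2$. For $L/2\le t\le2L$, the lower bound in (b) holds throughout $\Omega$, where $\xi_1\asymp L$. Hence $|\hat\pi(t)|\lesssim L^{-2}$, and $\|P_L\pi\|_1\lesssim L^{-1}$.

*Step 4: high frequencies.* Otherwise, put $R=40L/b\ge R_0$, so that $R/40\le L\le R^{K+1}$. Take $\Theta$ from Theorem 4.1. Choose $0\le\chi\le1$ equal to $1$ on $\Theta$, supported in $\Theta^{[R^{-\vartheta}]}$, with $\chi^{(k)}=O(R^{k\vartheta})$. Define $\pi'$ as $\pi$ was defined, with $\chi\varphi_2$ in place of $\varphi_2$. By (5.3),
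$$\|\pi-\pi'\|\lesssim R^{-\delta_0\eta/5}. \tag{5.5}$$

For $L/2\le t\le2L$, apply Lemma 3.1 with an exponent so small that the corresponding power of $t$ is $o(R^\varepsilon)$. On the convex cone $|\theta|\le2$ we have $\partial_2p\asymp-1$ and $|\partial_1p|\le20|\partial_2p|$. So any two points of $\Omega$ satisfy (5.2).

By Step 1, each dilated square $bU$ meets $\Omega\cap\{|\hat\nu|>R^{-A}\}$ in area $O(R^{2\varepsilon})$. If it meets this set at $b\zeta$, then $B(\zeta,1)\subset\Lambda$. The number of such squares is therefore $O(I(t/b))$, where
$$I(y)=\big|\Lambda\cap\{\theta\in\Theta^{[3R^{-\vartheta}]},\ |p-y|\le CR^\varepsilon\}\big| .$$
Since $|\Omega|\lesssim LR^\varepsilon$, we obtain
$$|\hat\pi'(t)|\lesssim L^{-1/2}R^{3\varepsilon}I(t/b)+L^{1/2}R^{2\varepsilon-A}.$$
Now use $b/L\asymp1/R$ and Theorem 4.1 to get
$$\int_{L/2}^{2L}|\hat\pi'|^2\lesssim R^{8\varepsilon}\max_{\rho\asymp R}\mathcal E\big(1_\Lambda,\Theta^{[3R^{-\vartheta}]};1,\rho\big)+R^{-1}\lesssim R^{8\varepsilon-\eta^2/20}.$$
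Take $\varepsilon=\eta^2/320$. Together with (5.4), (5.5) and $L\le R^{K+1}$, this proves the asserted bound. Finally, $\sum_i\|P_{2^i}\pi\|_1<\infty$, so $\pi$ has a density. ∎

**Proof of Lemma 5.2.** Choose $\eta>0$ with $1+\eta<\min\{3\lambda,1+\lambda\}$, and an integer $j$ with $2j\ge q(\lambda,1+\eta)$. After rescaling, (5.1) gives $\int_{B_r}|f_0|^{2j}\lesssim r^{1-\eta}$.

The same bound holds on $B(z,r)$. To see this, majorize $1_{B_r}$ by a compactly supported function with nonnegative Fourier transform. As $|f_0|^{2j}$ is a characteristic function, its integral against a translate of this majorant is largest for the trivial translation.

Finally, $|f_0|^{2j}$ is Lipschitz. Each point of the level set is thus the centre of a disc of radius $cR^{-\delta}$ on which $|f_0|^{2j}\ge R^{-\delta}/2$. This disc contributes $\gtrsim R^{-3\delta}$ to the integral, and the claim follows by taking a maximal $1$-separated set of such points. ∎

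**Proof of Theorem 5.1.** By conditioning on $\max_i|X_i|\le M$ and letting $M\to\infty$, we may assume that $F=F_0$ has bounded support. Apply Lemma 5.1 to the law $\nu$ of $(S_n,V_n^2)$, with
$$b=K=1,\qquad\Delta=0,\qquad\psi(\zeta)=|f_0(2\zeta_1,-\zeta_2)|^{2j}.$$
By Lemma 5.2, condition (a) holds for a large constant $R_0$, as soon as $n\ge24j/\delta'$. This bound depends only on $\lambda$. Condition (b) is trivial with $\kappa=1$ and $C_0=R_0$.

Hence $S_n^2/V_n^2$ is absolutely continuous on the event $\{S_n>0,\ |\log(V_n^2/S_n)|<1\}$. Replacing $X$ by $\pm e^kX$, $k\in\mathbb Z$, covers the event $\{S_n\ne0\}$. Since $F$ is continuous, $S_n\ne0$ and $\hat\sigma_n>0$ almost surely. It remains to note that, when $\hat\sigma_n>0$,
$$T_n=u_n(S_n/V_n),\qquad u_n(y)=y\sqrt{(n-1)/(n-y^2)}, \tag{5.6}$$
and that $u_n$ is a diffeomorphism of $(-\sqrt n,\sqrt n)$ onto $\mathbb R$. ∎

**Proof of Theorem 5.2.** Put $a_1=1$, $l_k=(k+1)a_k$ and $a_{k+1}=3l_k+k$. Let $\mathcal J$ be the set of integers in $\bigcup_k(a_k,l_k]$. With independent random signs $\epsilon_i$, define
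$$X=\sum_{i\in\mathcal J}\epsilon_i2^{-i}.$$
Conditioning on the signs with $i>m$ shows that $Q(2^{-m-1})\le2^{-\#(\mathcal J\cap[1,m])}$. Since $\liminf_m\#(\mathcal J\cap[1,m])/m=1/3$, we have $Q(h)=O(h^\lambda)$ for every $\lambda<1/3$.

For each $k$, the variable $X$ lies within $2^{-a_{k+1}}$ of $2^{-l_k}\mathbb Z$. For fixed $n$, the pair $(S_n,V_n^2)$ therefore lies within $O(2^{-a_{k+1}})$ of a set of $O(2^{3l_k})$ points. On $\{V_n\ge\varepsilon\}$, the ratio $S_n/V_n$ is a Lipschitz function of this pair. On that event it thus takes values in a set of measure $O(2^{3l_k-a_{k+1}})=O(2^{-k})$. Let $k\to\infty$, then $\varepsilon\to0$, and use (5.6). ∎

## 6. Convergence

**Theorem 6.1.** *Assume that $F$ satisfies* (C)*. If $T_n\to T$ in distribution and $\mathrm P(|T|=1)<1$, then*
$$\sup_{Z\ \mathrm{Borel}}|\mathrm P(T_n\in Z)-\mathrm P(T\in Z)|\to0 .$$

The limits excluded here are discrete, and arise only from slowly varying tails [5].

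**Corollary 6.1.**

(i) *Under* (C)*, $T_n$ converges to the standard normal law in total variation if and only if $\mathrm EX=0$ and $F$ is in the domain of attraction of the normal law.*

(ii) *Under the assumptions of Theorem 6.1, if $\mathrm E|T_m|^r<\infty$ for some $m\ge2$ and $r>0$, then*
$$\sup_{|g(x)|\le1+|x|^r}|\mathrm Eg(T_n)-\mathrm Eg(T)|\to0 .$$

(iii) *If $F$ is continuous and $\mathrm E|T_m|^r<\infty$ for some $m\ge2$ and $r>m/3$, then* (C) *holds. The constant $1/3$ cannot be lowered.*

We fix notation for the proof. By [5], the convergence assumed in Theorem 6.1 implies that $F$ is in the domain of attraction of a stable law with some index $0<\alpha\le2$. Thus $U(x)=\mathrm E[X^2;|X|\le x]$ is regularly varying with index $2-\alpha$.

Choose $b_n$ with $nU(b_n)/b_n^2\to1$. This sequence is regularly varying with index $1/\alpha$, and $V_n^2/b_n^2$ has a strictly positive limit in distribution. Potter's bounds [3, Theorem 1.5.6] give, for a small constant $y_0>0$,
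$$ny^2U(1/y)\gtrsim(b_ny)^{\alpha/2}\qquad(1/b_n\le y\le y_0). \tag{6.1}$$

We may take $F_0$ in (C) to have bounded support. Let $f_0,\eta,j$ be as in Lemma 5.2, and let $\delta,\delta'$ be as in Theorem 4.1. With $X'$ an independent copy of $X$, put
$$f(a,c)=\mathrm Ee^{i(aX+cX^2)},\qquad d(a,c)^2=1-|f(a,c)|^2=\mathrm E\big[1-\cos\big(a(X-X')+c(X^2-X'^2)\big)\big].$$
The function $d$ is even. It is subadditive, being a multiple of the $L^2$ norm of $1-e^{i(a(X-X')+c(X^2-X'^2))}$. Moreover, $d^2\ge\varepsilon_0^2(1-|f_0|^2)$.

**Lemma 6.1.** *There is $c_0>0$ such that the following hold for large $n$.*

(i) *If $1/b_n\le|a|\le2n^{1/8}$ and $|c|\le21|a|/b_n$, then $n\,d(a,c)^2\gtrsim(b_n|a|)^{\alpha/5}$.*

(ii) *If $|a|,|c|\le c_0$, $R\ge n^{1/8}$ and $n\,d(a,c)^2\lesssim\log R$, then $b_n|c|\le R^\delta$.*

**Proof of Lemma 6.1.** Suppose that $a\neq0$ is small and $|c|\le256a^2$. Put $x=1/(1024|a|)$. For $|X|,|X'|\le x$, the argument of the cosine is at most $1$ in modulus and at least $|a||X-X'|/2$.

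Also $\mathrm E[(X-X')^2;|X|,|X'|\le x]\gtrsim U(x)$ for large $x$. Indeed, for a large fixed $M$, the pairs with $|X'|\le M$ and $2M<|X|\le x$ contribute $\gtrsim U(x)-U(2M)$, and the pairs in $[-M,M]^2$ contribute a positive constant. Hence
$$d(a,c)^2\gtrsim a^2U(1/|a|). \tag{6.2}$$
In (i) we have $|c|\le21a^2$. So (6.1) and (6.2) prove (i) for $|a|\le c_0$.

Let $|a|>c_0$ in (i). For large $n$, the derivative of $ax+cx^2$ is comparable to $a$ on an interval containing the support of $F_0$. Within that interval, the set where $ax+cx^2$ lies within $s\le1$ of a given coset of $2\pi\mathbb Z$ consists of $O(|a|)$ intervals of length $O(s/|a|)$. Its $F_0$-measure is $O(|a|^{2/3}s^{1/3})$. This is at most $1/2$ when $s$ is a small multiple of $a^{-2}$. Therefore
$$n\,d(a,c)^2\gtrsim na^{-4}\gtrsim n^{1/2}.$$
Since $b_n\le n^{2/\alpha}$, this completes the proof of (i).

For (ii), suppose first that $\alpha=2$. Under $F_0$, the vector $(X,X^2)$ is bounded and not carried by a line, so $d(a,c)^2\gtrsim a^2+c^2$ near the origin. Hence $b_n^2c^2\lesssim(b_n^2/n)\log R$. As $b_n^2/n$ is slowly varying, (ii) follows.

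Suppose next that $\alpha<2$. If $|c|>256a^2$, put $x=|c|^{-1/2}$. When $x/2<|X|\le x$ and $|X'|\le x/8$, the argument of the cosine has modulus in $[1/8,9/8]$. Thus
$$d(a,c)^2\gtrsim\mathrm P(x/2<|X|\le x)\gtrsim x^{-2}U(x).$$
Combined with (6.2), this gives $d(a,c)^2\gtrsim y^2U(1/y)$ for all small $(a,c)\neq0$, where $y=|a|+|c|^{1/2}$. By (6.1), $b_ny\lesssim(\log R)^{2/\alpha}$. Hence $b_n|c|\le b_ny^2\lesssim(\log R)^{4/\alpha}$, which proves (ii). ∎

**Proof of Theorem 6.1.** Put $W_n=(S_n/b_n,V_n^2/b_n^2)$. We verify the assumptions of Lemma 5.1, uniformly in $n$, with
$$b=b_n,\qquad R_0=n^{1/8},\qquad K=16/\alpha .$$
Put $M=\lceil A/\delta'\rceil$ and $m=\lfloor n/(4M)\rfloor$.

Realize each observation as a draw from $F_0$ with probability $\varepsilon_0$, and from a remainder distribution otherwise. Let $G_n$ be the event that at least $2jM$ of the first $\lceil n/2\rceil$ observations are drawn from $F_0$. Then $\mathrm P(G_n)\to1$. The measure $\nu_n=\mathrm P(W_n\in\cdot\,,\,G_n)$ satisfies
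$$|\hat\nu_n(b_n\zeta)|\le\big(|f_0|^{2jM}|f|^{\lfloor n/2\rfloor}\big)(2\zeta_1,-\zeta_2/b_n).$$
By Lemma 6.1(i), condition (b) holds with $\kappa=\alpha/10$ and
$$\Delta(\xi)=(n/8)^{1/2}\,d(2\xi_1/b_n,-\xi_2/b_n^2).$$

For condition (a), take
$$\psi(\zeta)=\big(|f_0|^{2j}|f|^{2m}\big)(2\zeta_1,-\zeta_2/b_n).$$
Then $|\hat\nu_n(b_n\zeta)|\le\psi(\zeta)^M$, and it remains to check (4.1). Put $(a,c)=(2\zeta_1,-\zeta_2/b_n)$. If $\psi(\zeta)\ge R^{-\delta}$, then
$$|f_0(a,c)|^{2j}\ge R^{-\delta}\qquad\text{and}\qquad n\,d(a,c)^2\lesssim\log R .$$
By Lemma 5.2, the points $(a,c)$ arising from $\zeta\in B(z,r)$ lie in $O(R^{3\delta}r^{1-\eta})$ squares of side $c_0$. By subadditivity of $d$ and Lemma 6.1(ii), two such points in the same square have $|\zeta_2-\zeta_2'|\le R^\delta$. Each square therefore accounts for $O(R^\delta)$ unit discs in the $\zeta$-plane. This proves (4.1) for all $R\ge R_0$, when $n$ is large.

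For fixed $\varphi_1,\varphi_2$, Lemma 5.1 now shows that the corresponding measures $\pi_n$ have densities, with $\|P_L\pi_n\|_1\le CL^{-\varepsilon_1}$ uniformly for large $n$. These densities have a common compact support and are approximated uniformly in $L^1$ by their low-frequency parts. They therefore form a relatively compact subset of $L^1$. The same holds with $X$ replaced by $\pm e^kX$, for each fixed $k\in\mathbb Z$, keeping the same $b_n$.

Next we remove the cut-offs. As $\mathrm P(\hat\sigma_n=0)\to0$, formula (5.6) shows that $S_n/V_n\to T$ in distribution. Hence $W_n$ is tight, and its second coordinate is bounded away from zero in probability. Esseen's concentration inequality and Lemma 6.1(i) give
$$\limsup_n\mathrm P(|S_n|\le\varepsilon b_n)\lesssim\varepsilon .$$
So, for each $\varepsilon>0$, some compact subset of $\{w_1\ne0,\ w_2>0\}$ contains $W_n$ with probability at least $1-\varepsilon$ for all large $n$.

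On this compact set, the constant $1$ is a finite sum of cut-offs of the kinds just considered, and this sum may be taken to be at most $1$ everywhere. Recall that $S_n/V_n=\pm\sqrt{p(W_n)}$, with the sign fixed on each piece. It follows that, for large $n$, the laws of $S_n/V_n$ lie within total variation distance $2\varepsilon$ of a compact subset of $L^1$.

Since $\varepsilon$ is arbitrary, these laws are relatively compact in total variation, and every limit point has a density. The only possible limit point is the law of $T$. Thus $S_n/V_n\to T$ in total variation, and $T$ has a density. Finally, $u_n$ tends to the identity in $C^1$ on compact sets, so (5.6) transfers the convergence to $T_n$. ∎

**Proof of Corollary 6.1.** (i) By [6], the stated condition is equivalent to convergence in distribution to the standard normal law. Apply Theorem 6.1.

(ii) By [10, Theorem 6.2], convergence in distribution and $\mathrm E|T_m|^r<\infty$ imply $\mathrm E|T_n|^r\to\mathrm E|T|^r<\infty$. So $|T_n|^r$ is uniformly integrable for large $n$. Truncate $g$ and apply Theorem 6.1.

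(iii) Put $q(h)=\sup_x\mathrm P(|X-x|\le h|x|)$. For continuous $F$, [10, Theorem 5.1] gives two implications:

- $\mathrm E|T_m|^r<\infty$ implies $q(h)=O(h^{r/m})$;
- $q(h)=O(h^\lambda)$ implies $\mathrm E|T_m|^r<\infty$ for $r<\lambda(m-1)$.

By the first, the normalized restriction of $F$ to $\{1/M\le|x|\le M\}$, for large $M$, can serve as $F_0$ in (C). By the second, the distribution in Theorem 5.2 has $\mathrm E|T_m|^r<\infty$ whenever $r<(m-1)/3$. It does not satisfy (C), by Theorem 6.1. Since $m$ may be arbitrarily large, no smaller constant can replace $1/3$. ∎
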